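\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\EX}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Concentration of Distortion:\\ A Short Proof by Pairing Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fain, Fan, and Munagala showed that a Copeland election among the favorite alternatives of a few random voters has bounded normalized $k^{th}$ moment of metric Distortion. Their bound is $11+\frac{8}{n-2}$ with $k$ samples when all $n$ voters vote, and $17$ with $2k-1$ samples when only the sample votes. We derive both results from one elementary lemma, which gives many disjoint groups of one or two voters, each of which bounds the cost of the winner. Adding over the groups handles the first mechanism, and multiplying over them handles the second. The proof needs no computation with the distributions of order statistics, and it improves the two constants to $7$ and $11$.
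\end{abstract}

\section{Introduction}
When there are too many alternatives to rank, a community can let a few random voters propose their favorites and then vote on the proposals. The vote may be open to everyone (\emph{full participation}) or only to the proposers (\emph{limited participation}). In either case the outcome is random, and one would like it to be good with high probability as well as on average.

Fain, Fan, and Munagala~\cite{FFM} determined how many proposers this takes when costs are metric. To bound the $k^{th}$ moment of Distortion by a constant, $k$ samples are necessary and sufficient under full participation, and $2k-1$ under limited participation. The work lies in the two upper bounds, which they prove separately. The first uses a telescoping computation of the moments of a sample minimum, and a ball around the optimum that contains a majority of the voters. The second uses a moment bound for the sample median, another ball, and a count of in-degrees in the majority tournament. In this paper, we give one shorter argument for both.

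\subsection{Summary of Results}
We analyze the mechanisms of~\cite{FFM} without changing them or their sample sizes. Table~\ref{table:results} lists the bounds. Ours hold for every integer $k\ge1$, every number of voters, and every way of breaking ties.

\begin{table}[htbp]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
Participation Model & Samples & Bound in~\cite{FFM} & This paper\\ \hline
Full & $k$ & $11+\frac{8}{n-2}$ & $7$ (Thm.~\ref{thm:fullUB})\\ \hline
Limited & $2k-1$ & $17$ & $11$ (Thm.~\ref{thm:limUB})\\ \hline
\end{tabular}
\caption{Upper bounds on the normalized $k^{th}$ moment of Distortion.}
\label{table:results}
\end{table}

A Copeland winner reaches any proposal through two majority comparisons. We pair the members of the first majority with those of the second, leaving a voter who belongs to both on her own. Every resulting group bounds the winner's cost in terms of the group's total distance to the optimum (Lemma~\ref{lem:pair}). The point is that the groups are disjoint. When we add their distances, no voter is counted twice. When we multiply them, no sample is squared, so the expectation involves only first moments.

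Beyond this lemma we use only independence and, once, Minkowski's inequality. For completeness we also prove the lower bounds on the number of samples (Theorems~\ref{thm:fullLB} and~\ref{thm:limLB}). These statements, and the instance behind them, are from~\cite{FFM}.

\subsection{Related Work}
\subsubsection{Metric Distortion.}
The two-step property of Copeland winners is classical~\cite{Landau,Miller}. Anshelevich, Bhardwaj, and Postl~\cite{ABP} used it to show that Copeland has Distortion at most $5$, and~\cite{FFM} uses it under full participation. Matchings and flows between voters are established tools for bounding Distortion~\cite{MW,Kempe}, and our pairing is a simple instance of that idea.

Goel, Krishnaswamy, and Munagala~\cite{GKM} showed that if a majority of all voters prefers $a$ to $b$, then the social cost of $a$ exceeds that of $b$ by at most twice the optimum (see also~\cite[Lemma 12]{AAZ}). Our inequality~\eqref{eq:full} can also be obtained by applying their lemma twice, so we do not claim it as new. Such bounds are averages over the electorate. For a sampled electorate, the average distance to the optimum can have arbitrarily large higher moments relative to its mean. This is why we keep a separate inequality for each group.

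\subsubsection{Sampling and Higher Moments.}
The closest argument to ours is the analysis of the three-sample Random Referee mechanism by Fain, Goel, Munagala, and Prabhu~\cite{FGMP}. They control its second moment by finding two bounds on the distance from the winner to the optimum, and replacing the square of their minimum by their product. The idea of multiplying bounds is theirs, and our pairing supplies the $k$ factors needed to apply it to Copeland and to every moment. We know of no proof of the two upper bounds of~\cite{FFM} other than the original one. In a different regime, Anagnostides, Fotakis, and Patsilinakos~\cite{AFP} obtain Distortion $5+\epsilon$ with high probability from a sample whose size grows with the number of alternatives.

\section{Preliminaries}
\subsection{Metric Implicit Utilitarian Model}
A set $N$ of $n$ voters and a set $M$ of alternatives are located in a space with metric $d$. Each voter $i$ ranks the alternatives by nondecreasing distance, breaking ties arbitrarily, and $p_i$ is her favorite. The \emph{social cost} of $a\in M$ is $SC(a)=\frac1n\sum_{i\in N}d(i,a)$. Fix a minimizer $a^*$ of the social cost, and write
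\[
X_i=d(i,a^*),\qquad \mu=SC(a^*)=\frac1n\sum_{i\in N}X_i .
\]

\subsection{Sampling and Higher Moments of Distortion}
A mechanism with \emph{sample complexity} $s$ draws $s$ voters independently and uniformly from $N$, and outputs a member of the set $\tilde M$ of their favorites. We let $\tilde N$ be a fixed set of $s$ labels for the draws, each standing for the voter drawn. Thus a voter drawn twice counts twice, and the variables $X_i$ for $i\in\tilde N$ are independent with mean $\mu$. For a random variable $Y\ge0$, write $\|Y\|_k=\EX[Y^k]^{1/k}$.

\begin{definition}
The \textbf{normalized $k^{th}$ moment of Distortion} of a mechanism $f$, written $Distortion^k(f)$, is the least $C$ such that its output $W$ satisfies $\|SC(W)\|_k\le C\mu$ on every instance.
\end{definition}

In bounds that mention $n$, the instances are those with $n$ voters.

\subsection{The Copeland Rule}
Given an electorate $V$ and alternatives $\tilde M$, an alternative scores $1$ for each rival it beats by a strict majority of $V$, and a fixed amount in $[0,1]$ for each rival it ties. Any alternative with the highest score is a \emph{Copeland winner}.

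\section{Full Participation Model}
Here all of $N$ may vote on the proposals. We first recall why $k$ samples are needed.

\begin{theorem}[\cite{FFM}]
\label{thm:fullLB}
For $n\ge2$, if $f$ has sample complexity at most $k-1$, then $Distortion^k(f)\ge n^{1/k}/2$.
\end{theorem}
\begin{proof}
Take two alternatives $a$ and $b$ at distance $1$, with one voter at $b$ and the rest at $a$. Then $SC(b)=(n-1)\mu$. With probability at least $n^{1-k}$, only $b$ is proposed. Hence $\|SC(W)\|_k/\mu\ge(n-1)\,n^{(1-k)/k}\ge n^{1/k}/2$.
\end{proof}

\subsection{The $\mathbf{PRC_s}$ Mechanism}
\begin{definition}[\cite{FFM}]
\textbf{Partially Random Copeland}, $PRC_s$, draws $s$ voters and outputs a Copeland winner among their favorites $\tilde M$, with electorate $N$.
\end{definition}

\begin{theorem}
\label{thm:fullUB}
$Distortion^k(PRC_k)\le7$.
\end{theorem}

Markov's inequality, applied to $SC(W)^k$, turns this into a tail bound.

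\begin{corollary}
For $c\ge7$, the output $W$ of $PRC_k$ satisfies $\Pr[SC(W)>c\mu]\le(7/c)^k$.
\end{corollary}

The following deterministic lemma serves both participation models.

\begin{lemma}
\label{lem:pair}
Let $W$ be a Copeland winner among $\tilde M$ with electorate $V$, let $h=\lceil|V|/2\rceil$, and let $i$ be a voter with $p_i\in\tilde M$. There are disjoint sets $G_1,\dots,G_h\subseteq V$ such that
\[
SC(W)\le\mu+2X_i+2\sum_{v\in G_t}X_v\qquad\text{for every }t=1,\dots,h.
\]
\end{lemma}
\begin{proof}
Write $a\succeq b$ if $a=b$ or at least half of $V$ ranks $a$ above $b$. Some $W'\in\tilde M$ satisfies $W\succeq W'\succeq p_i$. Otherwise $p_i$ would strictly beat every member of $D=\{a\in\tilde M:W\succeq a\}$ and score at least $|D|$, whereas $W$ scores at most $|D|-1$. So there are sets $A,B\subseteq V$, each of size exactly $h$, with
\[
d(u,W)\le d(u,W')\ \text{ for }u\in A,\qquad d(v,W')\le d(v,p_i)\ \text{ for }v\in B.
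\]
Make each member of $A\cap B$ a group by itself, and pair off $A\setminus B$ with $B\setminus A$ arbitrarily. This gives $h$ disjoint groups.

Let $r(a)=d(a,a^*)$. Whenever a voter $v$ has $d(v,a)\le d(v,b)$, the triangle inequality gives
\begin{equation}
\label{eq:step}
r(a)\le X_v+d(v,a)\le X_v+d(v,b)\le 2X_v+r(b).
\end{equation}
For a group $\{v\}$, we have $d(v,W)\le d(v,p_i)$, so $r(W)\le2X_v+r(p_i)$. For a group $\{u,v\}$, two uses of~\eqref{eq:step}, through $W'$, give $r(W)\le2X_u+2X_v+r(p_i)$. Finally, $r(p_i)\le2X_i$ by~\eqref{eq:step} with $b=a^*$, and $SC(W)\le\mu+r(W)$ by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullUB}]
For each $i\in\tilde N$, apply Lemma~\ref{lem:pair} with $V=N$ and average over the $h\ge n/2$ disjoint groups:
\begin{equation}
\label{eq:full}
SC(W)\le\mu+2X_i+\frac{2n\mu}{h}\le5\mu+2X_i .
\end{equation}
Multiplying these $k$ inequalities and using independence,
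\[
\EX\big[SC(W)^k\big]\le\prod_{i\in\tilde N}\EX[5\mu+2X_i]=(7\mu)^k.\qedhere
\]
\end{proof}

\section{Limited Participation Model}
Now only the sampled voters are consulted. A mechanism is \emph{anonymous} if it sees their answers but not their identities. Such a mechanism needs $2k-1$ samples.

\begin{theorem}[\cite{FFM}]
\label{thm:limLB}
For $n\ge2$, if $f$ is an anonymous limited participation mechanism with sample complexity at most $2k-2$, then $Distortion^k(f)\ge n^{1/k}/4$.
\end{theorem}
\begin{proof}
With two alternatives, fix a sequence of answers in which each is the favorite at most $k-1$ times. On this sequence, $f$ outputs one of them with probability at least $1/2$. Call it $b$, and use the instance of Theorem~\ref{thm:fullLB}. The sequence occurs with probability at least $\big(\frac1n(1-\frac1n)\big)^{k-1}\ge(2n)^{1-k}$. Hence $\|SC(W)\|_k/\mu\ge(n-1)\,(2^{-k}n^{1-k})^{1/k}\ge n^{1/k}/4$.
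\end{proof}

\subsection{The $\mathbf{FRC_s}$ Mechanism}
\begin{definition}[\cite{FFM}]
\textbf{Fully Random Copeland}, $FRC_s$, draws $s$ voters and outputs a Copeland winner among their favorites $\tilde M$, with electorate $\tilde N$.
\end{definition}

\begin{theorem}
\label{thm:limUB}
$Distortion^k(FRC_{2k-1})\le3+2\binom{2k-1}{k}^{1/k}<11$.
\end{theorem}

Markov's inequality gives a tail bound here too.

\begin{corollary}
For $c\ge11$, the output $W$ of $FRC_{2k-1}$ satisfies $\Pr[SC(W)>c\mu]\le(11/c)^k$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:limUB}]
Let $Z=\min_{i\in\tilde N}X_i$. Apply Lemma~\ref{lem:pair} with $V=\tilde N$, so that $h=k$, and with a draw $i$ attaining $Z$. Setting $T=\min_t\sum_{v\in G_t}X_v$, we get
\[
SC(W)\le\mu+2Z+2T .
\]
Since $Z^k$ is at most the product of the $X_i$ over the first $k$ draws, $\EX[Z^k]\le\mu^k$. Since the groups are disjoint, the ways of choosing one member from each group give distinct $k$-element subsets of $\tilde N$, and so
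\[
T^k\ \le\ \prod_{t=1}^k\ \sum_{v\in G_t}X_v\ \le\sum_{S\subseteq\tilde N,\ |S|=k}\ \prod_{v\in S}X_v .
\]
The groups depend on the sample, but the last expression does not involve them, and each of its terms has mean $\mu^k$ by independence. Thus $\EX[T^k]\le\binom{2k-1}{k}\mu^k$. By Minkowski's inequality (the triangle inequality for $\|\cdot\|_k$),
\[
\|SC(W)\|_k\le\mu+2\|Z\|_k+2\|T\|_k\le\Big(3+2\tbinom{2k-1}{k}^{1/k}\Big)\mu .
\]
The factor is below $11$ because $\binom{2k-1}{k}<4^k$.
\end{proof}

\paragraph{Repeated Proposals.}
The in-degree count in~\cite[Lemma 3]{FFM} is stated for $2k-1$ alternatives, one per draw. Lemma~\ref{lem:pair} does not depend on the number of alternatives. Our proof therefore applies whether equal proposals are merged, as in the definition, or kept as separate copies.

\paragraph{The Constant.}
The binomial term in Theorem~\ref{thm:limUB} is necessary for this mechanism. On the real line, put alternatives at $0$ and $2$, one voter at $1+\epsilon$, and $n-1$ voters at $0$. With probability $\binom{2k-1}{k}n^{-k}(1-1/n)^{k-1}$, exactly $k$ draws hit the lone voter. The alternative at $2$ then wins, at a cost of at least $2(n-1)\mu/(1+\epsilon)$. Letting $n\to\infty$ and $\epsilon\to0^+$ gives $Distortion^k(FRC_{2k-1})\ge2\binom{2k-1}{k}^{1/k}$. So Theorem~\ref{thm:limUB} is within an additive $3$ of the true value for every $k$.

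\section{Future Directions}
We have not determined the exact constant for either mechanism. For $FRC_{2k-1}$, our lower and upper bounds tend to $8$ and $11$ as $k$ grows. The only property of Copeland that we used is that its winner reaches every proposal in two majority steps, so both upper bounds hold for any rule with this property. It would be interesting to know whether the weighted rules of~\cite{MW} admit a similar grouping of voters, and whether it leads to smaller constants.

\end{document}
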